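\documentclass[reqno,12pt]{amsart}

\usepackage{amscd,amssymb}

\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[$C_2$-cofiniteness of parafermion VOAs]
{A short proof of the $C_2$-cofiniteness of parafermion vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Arakawa, Lam and Yamada that the
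parafermion vertex operator algebra $K(\g,k)$ is $C_2$-cofinite for every finite
dimensional simple Lie algebra $\g$ and every positive integer $k$.
The main tools are the Poincar\'e--Birkhoff--Witt theorem and the projection onto
the commutant of the Heisenberg algebra. No strong generators, null fields, computer
algebra, unitarity or orbifold theory are needed.
For $\g = sl_2$ we also recover, by hand, the dimensions of the $C_2$-algebra and
Zhu's algebra, the classification of irreducible modules and the projectivity of
the vacuum module.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite dimensional simple Lie algebra $\g$, a Cartan subalgebra $\h$ and a
positive integer $k$. We write $V_{\widehat{\g}}(k,0)$ for the universal affine vertex
operator algebra of level $k$ and $L_{\widehat{\g}}(k,0)$ for its simple quotient.
The vectors of $L_{\widehat{\g}}(k,0)$ killed by all $h(n)$, $h \in \h$, $n \ge 0$, form
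the parafermion vertex operator algebra $K(\g,k)$.
For a vertex operator algebra $U$, let $A(U)$ be Zhu's algebra and
$R_U = U/C_2(U)$ the $C_2$-algebra \cite{Zhu}.

Arakawa, Lam and Yamada \cite{ALY} established four facts about $\CW = K(sl_2,k)$
(Theorems \ref{thm:dim}, \ref{thm:Zhu} and \ref{thm:proj} below).
\begin{enumerate}
\item $R_\CW$ has dimension $k(k+1)/2$ and embeds in the $C_2$-algebra of
$L_{\widehat{sl}_2}(k,0)$.
\item $A(\CW)$ is semisimple, has the same dimension, and embeds in Zhu's algebra of
$L_{\widehat{sl}_2}(k,0)$.
\item Every irreducible $\CW$-module is isomorphic to exactly one of the modules
$M^{i,j}$, $0 \le j < i \le k$, of \cite{DLY}.
\item The $\CW$-module $\CW$ is projective.
\end{enumerate}
From the first of these they deduced their main theorem (Theorem \ref{thm:main} below).
\begin{enumerate}
\item[(5)] $\dim R_{K(\g,k)} < \infty$ for every $\g$ and every positive integer $k$.
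\end{enumerate}
The purpose of this paper is to prove all five statements by elementary arguments which
are uniform in $k \ge 1$.

The proof in \cite{ALY} starts from four strong generators of the commutant $\CN$ of the
Heisenberg algebra in $V_{\widehat{sl}_2}(k,0)$, their operator products, and null fields
of weights $8$, $9$ and $10$ \cite{DLWY, DLY}. A computer elimination identifies $R_\CN$
with a subalgebra $\CA$ of a polynomial ring $\C[y,z]$, and the singular vector and three
of its descendants are then studied in $\CA$. Explicit generators and relations are also
the basis of the recent description of $A(\CN)$ at arbitrary level in \cite{AW}.
The passage from $sl_2$ to $\g$ in \cite{ALY} follows Dong and Wang \cite{DW}. It uses
unitarity and an expression of the conformal vector as a positive combination of those of
the rank one subalgebras. A short form of this step is given in \cite[Section 3]{DJX}.
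A second route to (5) goes through orbifold theory. Miyamoto \cite{Miyamoto} proved that
$C_2$-cofiniteness passes to cyclic orbifolds, and hence to commutants of lattice
subalgebras, and Riesen \cite{Riesen} treated all finite groups. These theorems are far
more general than (5), and their proofs need a correspondingly finer analysis of
correlation functions modulo $C_2$.

Our proof of (5) has three steps. First, the Poincar\'e--Birkhoff--Witt (PBW) theorem
shows that the weight $n$ subspace of $R_\CN$ has dimension at most $[n/2]$ for $n \ge 1$.
One projection formula produces $[n/2]$ independent polynomials in its image in $\C[y,z]$.
Hence $R_\CN \cong \CA$, and no relation in $\CN$ has to be found.
Second, let $I \subset \CA$ and $J \subset \C[y,z]$ be the ideals which come from the
maximal ideal of $V_{\widehat{sl}_2}(k,0)$. The Heisenberg decomposition gives
$J = \C[y]I$. So $I$ has finite codimension because $J$ does, and the singular vector need
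not be computed. Third, the case of $sl_2$ shows that the image of
$x(-n)L_{\widehat{\g}}(k,0)$ in $R_{K(\g,k)}$ is zero for $x \in \g$ and large $n$.
The PBW theorem then finishes the proof.

Several ingredients are borrowed. The algebra $\CA$ and the ideals $I$, $J$ were introduced
in \cite{ALY}, and Section \ref{sec:Zhu} follows the argument given there.
The Heisenberg vacuum space goes back to Lepowsky and Wilson \cite{LW}.
Reduction by the PBW filtration is used to find generators in \cite[Theorem 2.1]{DLWY}
and, more generally, in \cite{Linshaw}; here we use it to obtain a sharp dimension bound.
The idea of restricting to root subalgebras is from \cite{DW}, and the finiteness theorem
for modules in \cite{ABD, Buhl} is applied to them in the same way in \cite{DJX}.

The paper is arranged as follows. Section \ref{sec:prelim} fixes notation and lists the
results we quote. We determine $R_\CN$ in Section \ref{sec:RN} and deduce the
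$C_2$-cofiniteness of $\CW$ in Section \ref{sec:C2W}. Sections \ref{sec:RW}, \ref{sec:Zhu}
and \ref{sec:proj} contain the proofs of (1)--(4). Section \ref{sec:general} treats a
general $\g$. The proof of (5) consists only of Sections \ref{sec:prelim}, \ref{sec:RN},
\ref{sec:C2W} and \ref{sec:general}.

\section{Preliminaries}\label{sec:prelim}

In this section we recall some standard facts and prove two simple lemmas.
We follow \cite{LL} for vertex operator algebras, and modules are ordinary modules.
For a $U$-module $M$, the space $C_2(M)$ is spanned by the vectors $a_{-2}w$, $a \in U$,
$w \in M$. It contains $a_{-n}w$ for all $n \ge 2$. The space $R_U$ is a commutative
algebra under $a_{-1}b$, graded by weight. A subscript $(n)$ denotes the weight $n$ subspace.
We use the following general theorem.
\begin{enumerate}
\item[(F1)] If $U = \bigoplus_{n \ge 0} U_{(n)}$ is $C_2$-cofinite with $U_{(0)} = \C\1$,
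then $\dim M/C_2(M) < \infty$ for every irreducible $U$-module $M$
(\cite[Proposition 5.2]{ABD}, \cite{Buhl}).
\end{enumerate}

Let $U$ be $V_{\widehat{\g}}(k,0)$ or $L_{\widehat{\g}}(k,0)$, and identify $x \in \g$ with
$x(-1)\1$. Let $H$ be the Heisenberg vertex operator algebra generated by $\h$ and $U^c$ its
commutant in $U$. For a $U$-module $M$, denote by $M^\lambda$, $\lambda \in \h^*$, the
eigenspaces for the operators $h(0)$, and by $\Omega(M)$ the space of vectors killed by all
$h(n)$, $h \in \h$, $n \ge 1$. By \cite[Theorem 1.7.3]{FLM},
\begin{equation}\label{eq:Heis}
M = H \otimes \Omega(M) = \Omega(M) \oplus \sum_{n \ge 1} \h(-n)M.
\end{equation}
In particular, $U^0 = H \otimes U^c$ as vertex operator algebras.
Let $\pi : U \to U^c$ be the projection which kills $U^\lambda$ for $\lambda \ne 0$ and
$\h(-n)U$ for $n \ge 1$. Set
\begin{equation*}
Z(U) = \pi^{-1}(C_2(U^c)), \qquad \text{so that} \qquad R_{U^c} \cong U/Z(U).
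\end{equation*}

\begin{lem}\label{lem:Z}
$Z(U)$ contains $U^\lambda$ for $\lambda \ne 0$, $\h(-n)U$ for $n \ge 1$, and
$a_{-2}U$ for $a \in U^0$.
\end{lem}

\begin{proof}
Only the last inclusion needs proof. Since $a_{-2}$ preserves each $U^\lambda$, it suffices
to consider $a_{-2}U^0$. If $a = p \otimes b \in H \otimes U^c$, then
$a_{-2} = \sum_{r+s=-3} p_r \otimes b_s$. In each term, either $r \le -2$ and $p_r H$ has no
component in $\C\1$, or $s \le -2$ and $b_s U^c \subset C_2(U^c)$.
\end{proof}

Let $F_d U$ be the span of the vectors $x^1(-n_1) \cdots x^r(-n_r)\1$ with $r \le d$,
$x^i \in \g$, $n_i \ge 1$. This is the PBW filtration. The modes $x(n)$, $n \ge 0$,
preserve $F_d U$, and the associated graded space is a commutative algebra generated by the
symbols of the $x(-n)$, $n \ge 1$.

\begin{lem}\label{lem:finite}
Let $L = L_{\widehat{\g}}(k,0)$. For every $D \ge 1$, the subspace
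$\sum_{n > D} \g(-n)L$ has finite codimension in $L$. In particular, $L$ is $C_2$-cofinite.
\end{lem}

\begin{proof}
Let $B$ be the quotient of the associated graded algebra of $L$ by the ideal generated by
$\g(-n)$, $n > D$. The codimension is at most $\dim B$. The conjugates of a highest root
vector under inner automorphisms span $\g$. Such a conjugate $x$ satisfies
$x(-1)^{k+1}\1 = 0$. Applying $\exp(tL(-1))$, we obtain
$\big(\sum_{n=1}^{D} x(-n)t^{n-1}\big)^{k+1} = 0$ in $B[t]$.
The coefficients of a nilpotent polynomial are nilpotent. Thus $B$ is generated by finitely
many nilpotent elements, and $\dim B < \infty$.
\end{proof}

Until the end of Section \ref{sec:proj} we take $\g = sl_2$, with $[h,e] = 2e$,
$[h,f] = -2f$, $[e,f] = h$, $\la h,h \ra = 2$ and $\la e,f \ra = 1$.
We put $V = V_{\widehat{sl}_2}(k,0)$, $L(k,0) = L_{\widehat{sl}_2}(k,0)$, $\CN = V^c$ and
$\CW = L(k,0)^c$. The eigenvalue of $h(0)$ is called the charge.
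The following facts are standard.
\begin{enumerate}
\item[(F2)] $L(k,0) = V/\CJ$, where $\CJ$ is generated by the singular vector
$e(-1)^{k+1}\1$ \cite{Kac}. The algebra $L(k,0)$ is rational. Its irreducible modules are
$L(k,i)$, $0 \le i \le k$, where the top level $E^i$ of $L(k,i)$ is the irreducible
$sl_2$-module of dimension $i+1$, and
$A(L(k,0)) \cong \bigoplus_{i=0}^k \End E^i$ \cite[Section 3.1]{FZ}.
\item[(F3)] The subspace $M^{i,j}$ of charge $i-2j$ in $\Omega(L(k,i))$ is an irreducible
$\CW$-module. Up to isomorphism it depends only on $j$ modulo $k$, and
$M^{i,j} \cong M^{k-i,k-i+j}$ \cite[Section 4, Theorem 4.4]{DLY}.
\end{enumerate}
The isomorphisms in (F3) are not used in the proof of (5).
For $0 \le j \le i$, the top level of $M^{i,j}$ is spanned by the vector $v^{i,j} \in E^i$
of charge $i-2j$.

Denote by $\overline{v}$ the image of $v \in V$ in $R_V$. This is the polynomial ring in
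$y = \overline{h}$, $y_1 = \overline{e}$ and $y_2 = \overline{f}$. Its charge zero part is
\begin{equation*}
S = \C[y,z], \qquad z = y_1 y_2, \qquad \wt y = 1, \quad \wt z = 2.
\end{equation*}
Thus $\dim S_{(n)} = [n/2] + 1$, where $[n/2]$ is the integer part of $n/2$.

\section{Embedding of $R_\CN$ in $R_V$}\label{sec:RN}

In this section we determine $R_\CN$ by comparing an upper bound for its graded dimension
with a lower bound for that of its image $\CA = \overline{\CN} \subset S$.

\begin{lem}\label{lem:upper}
$\dim (R_\CN)_{(n)} \le [n/2]$ for $n \ge 1$.
\end{lem}

\begin{proof}
Let $a = e(-p)f(-q)\1$ with $p, q \ge 1$, and let $v \in F_d V$. The terms of the normally
ordered product $a_{-1}$ other than $e(-p)f(-q)$ involve a nonnegative mode. Hence
$a_{-1}v \equiv e(-p)f(-q)v$ modulo $F_{d+1}V$. Since $a_{-2} = (L(-1)a)_{-1}$,
Lemma \ref{lem:Z} gives
\begin{equation}\label{eq:move}
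p\, e(-p-1)f(-q)v + q\, e(-p)f(-q-1)v \in Z(V) + F_{d+1}V.
\end{equation}

Consider a PBW monomial of positive length, with the modes of $h$ on the left.
It lies in $Z(V)$ unless it consists of $j$ modes of $e$ and $j$ modes of $f$ for some
$j \ge 1$. In that case we work modulo $Z(V) + F_{2j-1}V$, where the factors commute.
By \eqref{eq:move} we may, up to a nonzero scalar, transfer one unit of weight between any
factor $e(\cdot)$ and any factor $f(\cdot)$, as long as all modes stay negative.
We first bring every mode of $e$ to $e(-1)$, and then move the excess weight of all modes of
$f$ to a single mode of $e$. The result is a multiple of
\begin{equation*}
e(-m-1)e(-1)^{j-1}f(-1)^j\1, \qquad j \ge 1, \quad m \ge 0.
\end{equation*}
By induction on the length, these vectors and $\1$ span $V/Z(V) \cong R_\CN$.
Exactly $[n/2]$ of them have weight $2j + m = n$.
\end{proof}

\begin{lem}\label{lem:formula}
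Let $v \in V$ have charge $2$ and satisfy $h(1)v = 0$. Then for $m \ge 0$,
\begin{equation*}
\overline{\pi(f(-m-1)v)} = \sum_{s \ge 0} \frac{(y/k)^{m+s}}{(m+s)!}\, \overline{f(s-1)v}.
\end{equation*}
\end{lem}

\begin{proof}
For $u \in V^0$, set
$\rho(u) = \sum_{r \ge 0} \frac{1}{r!}(-y/2k)^r\, \overline{h(1)^r u}$.
If $u \in \CN$, then $\rho(u) = \overline{u}$. If $n \ge 2$, then $h(-n)$ commutes with
$h(1)$ and maps $V$ into $C_2(V)$, so $\rho(h(-n)u) = 0$. Since $[h(1),h(-1)] = 2k$, we also
have $\rho(h(-1)u) = y\rho(u) - y\rho(u) = 0$. Therefore $\rho(u) = \overline{\pi(u)}$.
Now $h(1)^r f(-m-1)v = (-2)^r f(r-m-1)v$, which lies in $C_2(V)$ for $r < m$.
\end{proof}

Take $v = e$, so that $f(0)v = -h$, $f(1)v = k\1$ and $f(n)v = 0$ for $n \ge 2$.
The right hand side in Lemma \ref{lem:formula} becomes
\begin{equation*}
\frac{(y/k)^m}{m!}\Big( z - \frac{y^2}{k(m+1)} + \frac{y^2}{k(m+1)(m+2)} \Big)
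= \frac{(y/k)^m}{m!}\Big( z - \frac{y^2}{k(m+2)} \Big).
\end{equation*}
Hence
\begin{equation*}
g_n = y^n - nk\,y^{n-2}z \in \CA \qquad \text{for all } n \ge 2.
\end{equation*}

Define a weight preserving map
\begin{equation*}
\delta : S \to y\C[y], \qquad
\delta(p) = \Big( ky\frac{\partial p}{\partial y} + y^2\frac{\partial p}{\partial z} \Big)\Big|_{z=0}.
\end{equation*}
By the Leibniz rule, $\Ker \delta$ is a subalgebra of $S$. It contains $z^2S$ and every $g_n$.
Since $\delta(y^n) = kny^n$, its weight $n$ subspace has dimension $[n/2]$ for $n \ge 1$.

\begin{thm}\label{thm:RN}
The natural map $R_\CN \to \CA$ is an isomorphism and $\CA = \Ker \delta$. In particular,
$S = \CA \oplus y\C[y]$ and $\CA_{(n)} = \C g_n \oplus z^2 S_{(n-4)}$ for $n \ge 2$.
\end{thm}

\begin{proof}
The polynomials $g_2^{j-1}g_{n-2j+2}$, $1 \le j \le [n/2]$, have weight $n$ and lie in both
$\CA$ and $\Ker \delta$. The $j$-th one has degree $j$ in $z$, so they are linearly
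independent. Thus they form a basis of $(\Ker \delta)_{(n)}$. By Lemma \ref{lem:upper} they
also form a basis of $\CA_{(n)}$, and the surjection $(R_\CN)_{(n)} \to \CA_{(n)}$ is injective.
\end{proof}

\section{$C_2$-cofiniteness of $\CW$}\label{sec:C2W}

In this section we pass to the simple quotient. Let $\CI = \CN \cap \CJ$. Applying
\eqref{eq:Heis} to $\CJ$, we get $\CJ^0 = H \otimes \CI$. Hence $\pi(\CJ) = \CI$ and
$\CW = \CN/\CI$. The images $I = \overline{\CI}$ and
$J = \overline{\CJ^0} = S \cap \overline{\CJ}$ are graded ideals of $\CA$ and $S$,
respectively. By Theorem \ref{thm:RN},
\begin{equation*}
R_\CW \cong \CA/I, \qquad R_{L(k,0)}^0 \cong S/J,
\end{equation*}
where $R_{L(k,0)}^0$ is the charge zero part of $R_{L(k,0)}$.
Moreover, the equality $\CJ^0 = H \otimes \CI$ gives
\begin{equation}\label{eq:JI}
J = \C[y]\,I.
\end{equation}

\begin{thm}\label{thm:C2W}
$\CW$ is $C_2$-cofinite.
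\end{thm}

\begin{proof}
By Lemma \ref{lem:finite}, $J$ contains $S_{(n)}$ for large $n$. So by \eqref{eq:JI} there is
a homogeneous $p \in I$ which is not divisible by $z$; let $d$ be its weight.
Since $z^2S \subset \CA$, \eqref{eq:JI} also gives $z^2J \subset I$.
Thus for large $n$, the space $I_{(n)}$ contains $z^2S_{(n-4)}$ and the polynomial $pg_{n-d}$,
which is not divisible by $z$. Hence $I_{(n)} = \CA_{(n)}$ by Theorem \ref{thm:RN}.
\end{proof}

\section{Embedding of $R_\CW$ in $R_{L(k,0)}$}\label{sec:RW}

In this section we compute $\dim R_\CW$. Define vectors $x_r$ of charge $2r$,
$|r| \le k+1$, by
\begin{equation*}
\sum_r x_r t^{k+1-r} = \exp(-tf(0))\,e(-1)^{k+1}\1
= \big( e(-1) + t\,h(-1) - t^2 f(-1) \big)^{k+1}\1.
\end{equation*}
They span the $sl_2$-module generated by the singular vector, and so they are killed by all
positive modes of $sl_2$. Hence the $\overline{x}_r$ generate the ideal $\overline{\CJ}$ of
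$R_V$. Differentiating with respect to $t$, we see that $f(0)x_1 = -(k+1)x_0$.

For $r \ge 0$, let $c_r$ be the coefficient of $s^r$ in $P^{k+1}$, where
$P = zs + y - s^{-1}$. Since
$\sum_r \overline{x}_r t^{-r} = (y_1t^{-1} + y - y_2t)^{k+1}$, we have
\begin{equation*}
c_r = y_2^r\,\overline{x}_r = (-y_1)^r\,\overline{x}_{-r} \qquad (0 \le r \le k+1).
\end{equation*}
Therefore the $c_r$ generate the ideal $J$ of $S$.

\begin{lem}\label{lem:J}
$J = Sc_0 + Sc_1$ and $\dim S/J = (k+1)(k+2)/2$.
\end{lem}

\begin{proof}
The coefficient of $s^r$ in the identity
$P \cdot s\partial_s (P^{k+1}) = (k+1)(zs + s^{-1})P^{k+1}$ gives
\begin{equation*}
(k+r+2)c_{r+1} = ry\,c_r - (k+2-r)z\,c_{r-1} \qquad (r \ge 1).
\end{equation*}
So $c_0$ and $c_1$ generate $J$. They are homogeneous of weights $k+1$ and $k+2$, and they are
coprime because $J$ has finite codimension. Hence the Hilbert series of $S/J$ is
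$(1-q^{k+1})(1-q^{k+2})/\big((1-q)(1-q^2)\big)$. Now let $q \to 1$.
\end{proof}

\begin{lem}\label{lem:I}
$\CA \cap J = I$ and $\delta(J) = y^{k+2}\C[y]$.
\end{lem}

\begin{proof}
We have $x_0 \in \CI$, so $c_0 \in I$. Since $\pi(\CJ) = \CI$, Lemma \ref{lem:formula} with
$v = x_1$ shows that
\begin{equation*}
d_m = y^m c_1 - \frac{k+1}{k(m+1)}\,y^{m+1}c_0 \in I \qquad (m \ge 0).
\end{equation*}
Now $J = Sc_0 + Sd_0$, $S = \CA + y\C[y]$, and $y^m d_0 - d_m \in \C y^{m+1}c_0$.
It follows that
\begin{equation*}
J = I + y\C[y]c_0.
\end{equation*}
The map $\delta$ vanishes on $I$. Since $c_0|_{z=0} = y^{k+1}$, we have
$\delta(y^mc_0) = km\,y^{m+k+1}$. So $\delta$ maps $y\C[y]c_0$ bijectively onto
$y^{k+2}\C[y]$, and both assertions follow.
\end{proof}

By Lemma \ref{lem:I}, $\delta$ induces an exact sequence
\begin{equation*}
0 \rightarrow \CA/I \rightarrow S/J \rightarrow y\C[y]/y^{k+2}\C[y] \rightarrow 0,
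\end{equation*}
whose last term has dimension $k+1$. Together with Lemma \ref{lem:J}, this proves the
following theorem.

\begin{thm}\label{thm:dim}
$(1)$ $\dim R_\CW = k(k+1)/2$.

$(2)$ The natural map $R_\CW \to R_{L(k,0)}$ is injective.
\end{thm}

\section{Zhu's algebra $A(\CW)$}\label{sec:Zhu}

In this section we adapt the argument of \cite[Section 8]{ALY} to the charge zero part.
Recall that $A(U)$ is the quotient of $U$ by the span of the vectors
$\sum_{i \ge 0} \binom{\wt a}{i} a_{i-2}b$. The term of highest weight in such a vector is
$a_{-2}b$. So if $A(U)$ is filtered by weight, there is a natural surjection
$R_U \to \gr A(U)$. Since the weights in $\CW$ and $L(k,0)$ agree, we obtain a commutative
diagram
\begin{equation*}
\begin{CD}
R_\CW @>>> R_{L(k,0)}^0\\
@VVV @VVV\\
\gr A(\CW) @>>> \gr A(L(k,0))^0
\end{CD}
\end{equation*}
with surjective vertical maps.

By (F2), the charge zero part $A(L(k,0))^0$ is the algebra of operators on
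$\bigoplus_i E^i$ which are diagonal in the basis $v^{i,j}$, $0 \le j \le i \le k$.
Its dimension is $(k+1)(k+2)/2$, so the right vertical map is bijective by
Lemma \ref{lem:J}. The upper map is injective by Theorem \ref{thm:dim}.
Hence the left vertical map is bijective and the lower map is injective.
Thus $A(\CW)$ is a subalgebra of $A(L(k,0))^0$ of dimension $k(k+1)/2$.

A unital subalgebra of an algebra of diagonal matrices is commutative and semisimple, and each
of its characters is given by a diagonal entry. By Zhu's correspondence \cite{Zhu}, $\CW$
therefore has exactly $k(k+1)/2$ irreducible modules, each isomorphic to some $M^{i,j}$ with
$0 \le j \le i \le k$. By (F3), $M^{i,i} \cong M^{k-i,0}$ for $i < k$ and
$M^{k,k} \cong M^{k,0}$. So the pairs with $j = i$ may be omitted, and $k(k+1)/2$ pairs remain.
We have proved the following theorem.

\begin{thm}\label{thm:Zhu}
$(1)$ $A(\CW)$ is commutative and semisimple of dimension $k(k+1)/2$, and the natural map
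$A(\CW) \to A(L(k,0))$ is injective.

$(2)$ Every irreducible $\CW$-module is isomorphic to exactly one $M^{i,j}$ with
$0 \le j < i \le k$.
\end{thm}

\section{Projectivity of $\CW$}\label{sec:proj}

In this section we show that every exact sequence of $\CW$-modules
\begin{equation*}
0 \rightarrow M \rightarrow N \rightarrow \CW \rightarrow 0
\end{equation*}
splits. This also follows from the rationality of $\CW$ (see \cite{DR}), which we do not use.
As in \cite[Section 9]{ALY}, we reduce to the case where $M$ has top weight $1$.
We exclude that case by the classical method of screening operators, applied to one
correlation function.

Weight spaces are finite dimensional and there are finitely many irreducible modules, so $M$
has finite length. We may therefore assume that $M = M^{i,j} \subset L(k,i)$ with
$0 \le j < i \le k$. Let $T$ be the operator $L(-1)$ of $\CW$. Choose $v \in N_{(0)}$ above
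$\1$ and put $w = Tv \in M_{(1)}$. If $w = 0$, then $a \mapsto a_{-1}v$ is a splitting
\cite[Corollary 4.7.6, Proposition 4.7.7]{LL}. We assume that $w \ne 0$ and derive a
contradiction.

Set $m = i-2j$ and $\mu = m/k$. The top weight of $M$ is
\begin{equation*}
\frac{i(i+2)}{4(k+2)} - \frac{m^2}{4k} = \frac{i(k-i)}{2k(k+2)} + \frac{j(i-j)}{k} \ge 0.
\end{equation*}
It is $0$ only for $M^{k,0} \cong \CW$, and $\CW_{(1)} = 0$. So it equals $1$, and $w$ is a
multiple of $v^{i,j}$. The first summand on the right is less than $1$, whence $0 < j < i$.
Thus $|\mu| < 1$ and $e(0)w \ne 0$.

For $a \in \CW$, the series $\exp(-xT)Y(a,x)w$ is the derivative of $-\exp(-xT)Y(a,x)v$.
Hence
\begin{equation}\label{eq:res1}
\Res_x \exp(-xT)Y(a,x)w = 0.
\end{equation}
This is an identity in $M \subset L(k,i)$. Let $\varphi$ be a linear form on $L(k,i)$ which
vanishes above the top level and satisfies $\varphi(e(0)w) = 1$. For $u \in L(k,i)$ and
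$n \ge 1$,
\begin{equation}\label{eq:hleft}
\varphi(Y(e,s)h(-n)u) = -2s^{-n}\varphi(Y(e,s)u).
\end{equation}
On $M$ we have $T = L_{\mathrm{aff}}(-1) - \frac{\mu}{2}h(-1)$, where $L_{\mathrm{aff}}(-1)$
is the translation operator of $L(k,0)$. So for $u \in M$,
\begin{equation*}
s^{-\mu}\varphi(Y(e,s)Tu) = -\partial_s\big( s^{-\mu}\varphi(Y(e,s)u) \big).
\end{equation*}
Apply $\varphi(Y(e,s)\,\cdot\,)$ to \eqref{eq:res1} and set $s = 1$. Taylor's formula gives
\begin{equation}\label{eq:res2}
\Res_x\, (1+x)^{-\mu}\varphi\big( Y(e,1+x)Y(a,x)w \big) = 0.
\end{equation}

We use this for the coefficients of $a(t) = \pi(b(t))$, where $b(t) = Y(e,t)f$.
Since $h(n)b(t) = 2t^nb(t)$ for $n \ge 1$, we have
$b(t) = \exp\big( \sum_{n \ge 1} \frac{t^n}{kn}h(-n) \big)a(t)$. Consequently,
\begin{equation*}
Y(b(t),x)w = (1+t/x)^{\mu}
\exp\Big( \sum_{n \ge 1} \frac{(x+t)^n - x^n}{kn}\,h(-n) \Big) Y(a(t),x)w.
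\end{equation*}
By \eqref{eq:hleft}, the exponential contributes the factor $(1 - t/(s-x))^{2/k}$ under
$\varphi(Y(e,s)\,\cdot\,)$. For $s = 1+x$ this factor does not depend on $x$.
So \eqref{eq:res2} and associativity yield
\begin{equation}\label{eq:res3}
\Res_x\, (1+x)^{-\mu}(1+t/x)^{-\mu}\,G(1+x,x+t,x) = 0,
\end{equation}
expanded in $|t| < |x| < 1$. Here $G(s_1,s_2,x)$ is the rational function given by
$\varphi(Y(e,s_1)Y(e,s_2)Y(f,x)w)$. Define $c \in \C$ by $e(0)f(0)w = cw$.
Commuting the negative modes of $f$ to the left, we find
\begin{equation*}
G(s_1,s_2,x) = \frac{1}{s_1s_2}\bigg( \frac{c}{x}
+ \sum_{p=1}^{2}\Big( \frac{ks_p}{(s_p-x)^2} + \frac{m}{s_p-x} \Big)
- \frac{2x}{(s_1-x)(s_2-x)} \bigg).
\end{equation*}

Put $\nu = 1 + \mu$, so that $0 < \nu < 2$. Then \eqref{eq:res3} says that
\begin{equation*}
(1+x)^{-\nu}(1+t/x)^{-\nu}
\bigg( \frac{c}{x} + k\nu\Big(1 + \frac{1}{t}\Big)
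+ x\Big( k - \frac{2}{t} + \frac{k}{t^2} \Big) \bigg)
\end{equation*}
has no constant term in $x$. With $\beta_n = \binom{-\nu}{n}$ and $\beta_{-1} = 0$, the
coefficient of $x^0t^n$, $n \ge 0$, gives
\begin{equation*}
(c-2)\beta_n\beta_{n+1} + k\nu(\beta_n^2 + \beta_{n+1}^2)
+ k(\beta_{n-1}\beta_n + \beta_{n+1}\beta_{n+2}) = 0.
\end{equation*}
For $n = 0$ and $n = 1$ this reads
\begin{equation*}
\frac{c-2}{k} = 1 + \frac{\nu(\nu-1)}{2}, \qquad
\frac{c-2}{k} = \frac{2(\nu-1)}{\nu} + \frac{\nu^2-1}{3}.
\end{equation*}
The right hand sides differ by $(\nu+2)(\nu-2)(\nu-3)/(6\nu)$, which is nonzero for
$0 < \nu < 2$. This contradiction proves the following theorem.

\begin{thm}\label{thm:proj}
The $\CW$-module $\CW$ is projective.
\end{thm}

\section{$C_2$-cofiniteness for an arbitrary simple Lie algebra}\label{sec:general}

In this section $\g$ is arbitrary. From the case of $sl_2$ we need only
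Theorem \ref{thm:C2W}. Put $L = L_{\widehat{\g}}(k,0)$, so that $R_{K(\g,k)} \cong L/Z(L)$.

For a root $\alpha$, let $\g^\alpha \cong sl_2$ be the corresponding subalgebra, with coroot
$h_\alpha$. Let $k_\alpha = 2k/\la \alpha,\alpha \ra$, where long roots have squared length $2$.
Since $L$ is integrable, $\g^\alpha$ generates a copy of $L(k_\alpha,0)$ in $L$.
Let $P_\alpha \cong K(sl_2,k_\alpha)$ be its parafermion subalgebra.
It commutes with the modes of $h_\alpha$ and with those of $\Ker \alpha \subset \h$.
Hence $P_\alpha \subset K(\g,k)$.

\begin{lem}\label{lem:cutoff}
There is $D \ge 1$ such that $\g(-n)L \subset Z(L)$ for all $n > D$.
\end{lem}

\begin{proof}
Finitely many $\g^\alpha$ span $\g$, so it is enough to treat one of them.
By (F2), $L$ is a direct sum of $L(k_\alpha,0)$-modules $M \cong L(k_\alpha,i)$,
$0 \le i \le k_\alpha$. Grade such a summand as $M = \bigoplus_{n \ge 0} M(n)$, with top level
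$M(0)$. Let $M^0$ be the kernel of $h_\alpha(0)$ on $M$. By \eqref{eq:Heis}, applied to
$\g^\alpha$, $M$ is the direct sum of three graded subspaces: the sum of the other eigenspaces
of $h_\alpha(0)$, the space $\sum_{n \ge 1} h_\alpha(-n)M^0$, and
\begin{equation*}
\Omega = \{ u \in M \,|\, h_\alpha(n)u = 0 \text{ for } n \ge 0 \}.
\end{equation*}
The first two lie in $Z(L)$ by Lemma \ref{lem:Z}.

By (F3), $\Omega$ is zero or an irreducible $P_\alpha$-module. So its graded subspace
$C_2(\Omega)$ has finite codimension, by Theorem \ref{thm:C2W} and (F1).
Moreover, $C_2(\Omega) \subset Z(L)$ by Lemma \ref{lem:Z}, since $P_\alpha \subset L^0$.
Hence $M(n) \subset Z(L)$ for all $n$ greater than some $D$ which depends only on $k_\alpha$
and $i$. As $i$ takes finitely many values, one $D$ serves for all summands.
Finally, $\g^\alpha(-n)M \subset \bigoplus_{p \ge n} M(p) \subset Z(L)$ for $n > D$.
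\end{proof}

By Lemmas \ref{lem:cutoff} and \ref{lem:finite}, $Z(L)$ has finite codimension in $L$.
This proves the main theorem.

\begin{thm}\label{thm:main}
Let $\g$ be a finite dimensional simple Lie algebra and $k$ a positive integer.
Then $K(\g,k)$ is $C_2$-cofinite.
\end{thm}

\end{document}
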